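\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Topological complexity in nonpositive curvature]{Abelian subgroups and the topological complexity of nonpositively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in nonpositive curvature the failure of topological complexity to be maximal is controlled by abelian subgroups. Let $G$ act freely and properly on a proper CAT(0) space, and let $A$ and $B$ be subgroups acting cocompactly on convex sets whose product has dimension $\cd(A\times B)$. Then $\TC(G)\ge\cd(A\times B)-r$, where $r$ is the largest rank of an abelian subgroup of $A$ which is conjugate into $B$. If $X$ is compact and nonpositively curved with $\cat(X)=\dim(X)=n$, and the largest rank of an abelian subgroup of $\pi_1(X)$ is $r<n$, then $\TC(X)\ge 2n-r+1$. This is best possible for all $n$ and $r$. We also prove that $\TC=2n$ for nonpositively curved $n$-complexes with non-zero $n$-th $L^2$-Betti number, and for torsion-free uniform lattices on products of symmetric spaces of noncompact type with thick Euclidean buildings.
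\end{abstract}

\maketitle

\section{Introduction}

The topological complexity $\TC(X)$ was defined by Farber \cite{Far03} to measure how many continuous rules are needed to plan the motion of a system with configuration space $X$. It is a homotopy invariant, and it lies between the Lusternik--Schnirelmann categories $\cat(X)$ and $\cat(X\times X)$. We normalize all these invariants so that they vanish on a point.

For an aspherical space they depend only on the fundamental group $G$, and we write $\cat(G)$ and $\TC(G)$. By theorems of Eilenberg--Ganea, Stallings and Swan \cite{EG,Sta,Swa}, $\cat(G)$ is the cohomological dimension $\cd(G)$. Farber \cite{Far06} asked for an algebraic account of $\TC(G)$. Since $\cd(G)\le\TC(G)\le2\,\cd(G)$, the question is which features of $G$ are responsible for the defect $2\,\cd(G)-\TC(G)$. For a free abelian group the defect equals the rank.

Two kinds of general lower bound come from the subgroups of $G$. Grant, Lupton and Oprea \cite{GLO} proved that $\TC(G)\ge\cd(A\times B)$ if no non-trivial element of the subgroup $A$ is conjugate into the subgroup $B$. The second kind, initiated by Farber and Mescher \cite{FM}, requires small centralizers. It led to the equality $\TC(G)=2\,\cd(G)$ for torsion-free non-elementary hyperbolic groups, due to Dranishnikov \cite{Dra20}, and to Li's extension to toral relatively hyperbolic groups \cite{Li}. For any group with a finite classifying space, Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO} proved that
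\begin{equation}\label{efmo}
\TC(G)\ge2\,\cd(G)-k(G),
\end{equation}
where $k(G)$ is the largest cohomological dimension of the centralizer of a non-trivial element. Both kinds of bound are weak when the subgroups involved are large. The first does not allow $A=B\ne\{1\}$, and the second loses almost everything on a direct product of many factors.

We show that in nonpositive curvature only the \emph{abelian} part of these subgroups matters.

\begin{thm}\label{main}
Let $G$ act freely and properly by isometries on a proper CAT(0) space $E$. Let $A$ and $B$ be subgroups which act cocompactly on non-empty closed convex subsets $E_A$ and $E_B$, and suppose that $\cd(A\times B)=\dim(E_A\times E_B)<\infty$. Then
\[
\TC(G)\ge\cd(A\times B)-r,
\]
where $r$ is the largest rank of a free abelian subgroup of $gAg^{-1}\cap B$ as $g$ ranges over $G$.
\end{thm}

For $r=0$ this is the conclusion of \cite{GLO}. In exchange for the geometric hypotheses, the intersections $gAg^{-1}\cap B$ may now be arbitrarily large. In particular we may take $A=B=G$, and in that case the method gives a sharp result.

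\begin{thm}\label{sharp}
Let $X$ be a compact nonpositively curved space with $\cat(X)=\dim(X)=n$, and let $r$ be the largest rank of a free abelian subgroup of $\pi_1(X)$. If $r<n$, then
\[
2n-r+1\le\TC(X)\le2n .
\]
For all $n>r\ge1$, the lower bound is attained by a closed Riemannian manifold.
\end{thm}

Read in the other direction, Theorem \ref{sharp} says that a motion planner with few rules forces $\pi_1(X)$ to contain an abelian subgroup of large rank. The condition $\cat(X)=\dim(X)$ holds for every closed manifold with a locally CAT(0) metric, whether Riemannian, cubical or otherwise. It also holds for every nonpositively curved $n$-complex carrying a non-zero $n$-cycle, and for every nonpositively curved $2$-complex with non-free fundamental group. Since $k(G)\ge r$, Theorem \ref{sharp} improves on \eqref{efmo} whenever it applies.

A more precise statement, Theorem \ref{precise}, restricts the abelian subgroups which can contribute. It determines $\TC$ for many spaces which do contain flats.

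\begin{thm}\label{maximal}
Let $X$ be a compact nonpositively curved space of dimension $n$, with fundamental group $G$ and universal cover $E$. Then $\TC(X)=2n$ in each of the following cases.
\begin{enumerate}
\item We have $\cat(X)=n$, and the centralizer of each non-trivial element of $G$ preserves a non-empty closed convex subset of $E$ of dimension less than $n$.
\item The space $X$ is a finite complex, and the $L^2$-Betti number $b^{(2)}_n(G)$ is non-zero. This holds, for example, if $X$ has more $n$-cells than $(n-1)$-cells.
\item We have $E=\Sigma\times\Delta$ and $G\le\mathrm{Isom}(\Sigma)\times\mathrm{Aut}(\Delta)$, where $\Sigma$ is a symmetric space of noncompact type and $\Delta$ is a thick regular Euclidean building. Either factor may be a point, and either may be reducible.
\end{enumerate}
\end{thm}

The proof starts from the description of a motion planner as an equivariant map to a join of copies of $G$, due to Farber, Grant, Lupton and Oprea \cite{FGLO}. To a point of the join we attach the set of minima of a weighted sum of squared distances. This is a version of the barycentre construction, used in \cite{BCG,LS} to study volume entropy and simplicial volume. The main observation is that for points with non-abelian stabilizer, these sets of minima are nowhere dense in the support of any top-dimensional cycle. To prove it we use the geodesic extension property of supports, from Bestvina--Kleiner--Sageev \cite{BKS} and Huang \cite{Hua}.

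Section 2 collects the background and states Theorem \ref{precise}. Section 3 contains examples, together with the proofs of Theorem \ref{sharp} and of the first two cases of Theorem \ref{maximal}. Section 4 treats lattices, including those on many non-Euclidean buildings. Theorems \ref{precise} and \ref{main} are proved in Section 5, which does not depend on Sections 3 and 4.

\section{Definitions, notations and preliminaries}

\begin{defn}
The \emph{topological complexity} $\TC(X)$ is the least $m$ such that $X\times X$ is covered by open sets $U_0,\dots,U_m$, over each of which the end-point map $X^I\to X\times X$ has a continuous section. It is infinite if there is no such $m$.
\end{defn}

Our reference for CAT(0) spaces is \cite{BH}. A \emph{nonpositively curved space} is a connected length space which is locally CAT(0). If it is compact, its universal cover is a proper CAT(0) space. Products carry the $\ell^2$ metric, and $\dim$ means covering dimension.

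CAT(0) spaces are ANRs \cite{Kra}. Hence the quotient of one by a free proper isometric action of $G$ has the homotopy type of a $K(G,1)$ complex. If the quotient is compact, this complex may be taken finite \cite{West}. In that case $\cd(G\times G)=2\,\cd(G)$, by \cite{Dra19}.

In a proper CAT(0) space the metric is convex along pairs of geodesics. The nearest point projection onto a non-empty closed convex set $C$ is $1$-Lipschitz, and $d(\,\cdot\,,C)$ is convex \cite[II.2]{BH}. We need the following strengthening of convexity, which is a consequence of Reshetnyak's quadrilateral comparison.

\begin{lem}[{\cite[Corollary 2.1.3]{KS}}]\label{quad}
If $x''$ and $y''$ are the midpoints of geodesics $[x,x']$ and $[y,y']$ in a complete CAT(0) space, then
\[
d(x'',y'')^2\le\tfrac12d(x,y)^2+\tfrac12d(x',y')^2-\tfrac14\big(d(x,x')-d(y,y')\big)^2 .
\]
\end{lem}

For an isometry $k$, the displacement $d(x,kx)$ is a convex function of $x$. We write $\Min(k)$ for its set of minima. For a group $K$ of isometries we put $\Min(K)=\bigcap_{k\in K}\Min(k)$. This set is closed, convex and $K$-invariant.

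An isometry of constant displacement is a \emph{Clifford translation}. The Clifford translations of a complete CAT(0) space form an abelian group, which is trivial if the space has no Euclidean factor \cite[II.6.15]{BH}. If $K\cong\Z^t$ acts properly by semisimple isometries, the Flat Torus Theorem \cite[II.7.1]{BH} gives a splitting $\Min(K)=E_0\times\R^t$. Here $K$ acts trivially on $E_0$ and as a lattice of translations on $\R^t$, and the centralizer of $K$ preserves the splitting.

Cohomology of spaces means sheaf cohomology, and $H^*_c$ denotes cohomology with compact supports. Besides the usual exact sequences and invariance under proper homotopy, we use the following facts about locally compact metrizable spaces \cite{Bre,Ive}.
\begin{itemize}
\item $H^j_c$ vanishes for $j$ greater than the dimension, for all coefficients.
\item If a space has a finite filtration by closed sets, and $H^j_c$ vanishes on each successive difference, then it vanishes on the whole space.
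\item If $H^*_c$ vanishes on each fibre of a map, then it vanishes on the domain. This follows from the Leray spectral sequence with compact supports.
\end{itemize}

Let $G$ act freely and properly by isometries on a proper CAT(0) space $E$, and let $A,B\le G$ act cocompactly on non-empty closed convex sets $E_A,E_B$. We put
\[
\Gamma=A\times B,\qquad Z=E_A\times E_B,\qquad N=\dim(Z).
\]
A subgroup $K\le\Gamma$ is \emph{diagonal} if there is a $g\in G$ such that $b=g^{-1}ag$ for all $(a,b)\in K$. It then projects isomorphically onto a subgroup $K_1$ of $A\cap gBg^{-1}$. For subgroups of $\Gamma$, the set $\Min(K)$ is taken in $Z$.

\begin{thm}\label{precise}
In this situation, suppose that $N$ and $\TC(G)$ are finite, and let $Q$ be a $\Z[\Gamma]$-module with $H^N(\Gamma;Q)\ne0$. Then there is a diagonal free abelian subgroup $K\le\Gamma$ of finite rank with the following properties.
\begin{enumerate}
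\item $H^i(K;Q)\ne0$ for some $i\ge N-\TC(G)$.
\item $\dim\Min(K)=N$.
\item If $A=B=G$ and $E_A=E_B=E$, then $\dim(C\times E)=N$ for every non-empty closed convex set $C\subseteq E$ preserved by the centralizer of $K_1$ in $G$.
\end{enumerate}
If $Z$ is a manifold, $Q$ is its orientation module and $U\subseteq Z$ is a non-empty open set, then $K$ can be chosen so that $\Min(K)$ contains a non-empty open subset of $U$.
\end{thm}

The group $K$ may be trivial. In that case (1) says that $\TC(G)\ge N$.

\section{Examples}

Whenever $X$ is a compact nonpositively curved space of dimension $n$, we write $G$ for its fundamental group and $E$ for its universal cover. We always have $\TC(X)\le2\,\cd(G)\le2n$. If $\cat(X)=n$, then $\cd(G\times G)=2n=\dim(E\times E)$. So Theorem \ref{precise} applies with $A=B=G$, $N=2n$ and some module $Q$. Property (3) then says that each set $C$ in question has dimension $n$.

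\subsection{Groups with small abelian subgroups}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $K$ be given by Theorem \ref{precise}, and let $t$ be its rank. By (1) we have $t\ge2n-\TC(X)$. As $t\le r$, it is enough to rule out $t=r$.

Suppose that $t=r$, and let $H$ be the centralizer of $K_1$ in $G$. The minimal set of $K_1$ in $E$ splits as $E_0\times\R^r$. The group $H$ acts cocompactly on it, by \cite[Theorem 3.2]{Rua} applied successively to the elements of a basis of $K_1$. Thus $H/K_1$ acts properly and cocompactly on $E_0$.

If $H/K_1$ were infinite, it would contain an element of infinite order, by Swenson's theorem \cite[Theorem 11]{Swe}. Then $G$ would contain $\Z^{r+1}$. So $H/K_1$ is finite, and it fixes a point $e\in E_0$. The convex set $\{e\}\times\R^r$ is preserved by $H$ and has dimension $r<n$. This contradicts (3).

For sharpness, let $X=T^{r-1}\times M$, where $M$ is a closed hyperbolic manifold of dimension $n-r+1\ge2$. The largest rank of an abelian subgroup of $\pi_1(X)$ is $r$. The product inequality \cite[Theorem 11]{Far03} gives $\TC(X)\le(r-1)+2(n-r+1)=2n-r+1$.
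\end{proof}

For comparison, consider a product of $j$ closed hyperbolic $d$-manifolds, so that $n=jd$. Here \eqref{efmo} gives the lower bound $n+d-1$, and Theorem \ref{sharp} gives $2n-j+1$.

\begin{proof}[Proof of Theorem \ref{maximal}(1)]
If $\TC(X)<2n$, the group $K$ of Theorem \ref{precise} is non-trivial. Choose $1\ne a\in K_1$. A convex set preserved by the centralizer of $a$ is preserved by the centralizer of $K_1$. It therefore has dimension $n$, contrary to hypothesis.
\end{proof}

\subsection{Right-angled Artin groups}

Let $G$ be a right-angled Artin group, acting on the universal cover of its Salvetti complex. Two cliques $\Lambda_1$ and $\Lambda_2$ of the defining graph generate free abelian subgroups $A$ and $B$. These act cocompactly on flats of dimensions $|\Lambda_1|$ and $|\Lambda_2|$. Conjugate elements agree in the abelianization of $G$, so $r=|\Lambda_1\cap\Lambda_2|$. Theorem \ref{main} gives $\TC(G)\ge|\Lambda_1\cup\Lambda_2|$.

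By Cohen and Pruidze \cite{CP}, the maximum of these numbers is exactly $\TC(G)$. So Theorem \ref{main} is sharp for every right-angled Artin group.

\subsection{Complexes with many top cells}

\begin{proof}[Proof of Theorem \ref{maximal}(2)]
Let $\Gamma=G\times G$, and let $Q$ be the algebra of operators affiliated to the von Neumann algebra of $\Gamma$. The von Neumann dimension of $H^{2n}(\Gamma;Q)$ is $b^{(2)}_{2n}(\Gamma)=b_n^{(2)}(G)^2>0$; see \cite[Chapters 6 and 8]{Luck}. So Theorem \ref{precise} applies.

Suppose that $K$ contains an element $k\ne1$. As $k$ has infinite order, $k-1$ is invertible in $Q$. As $K$ is abelian, $k-1$ is a $K$-automorphism of $Q$, and it induces zero on $H^*(K;Q)$. Hence $H^*(K;Q)=0$, contradicting (1). Thus $K$ is trivial and $\TC(X)\ge2n$.

Finally, $b_n^{(2)}(G)$ is the dimension of the kernel of the top boundary map on $L^2$-chains. It is therefore at least the number of $n$-cells minus the number of $(n-1)$-cells.
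\end{proof}

For instance, every finite nonpositively curved $2$-complex which is not contractible and has positive Euler characteristic has topological complexity $4$.

\subsection{Closed manifolds}

For manifolds, a defect in $\TC$ can be seen near every point.

\begin{prop}
Let $X$ be a closed $n$-manifold with a locally CAT(0) metric, and suppose that $\TC(X)<2n$. Then every non-empty open subset of $E$ contains a non-empty open set covered by axes of a single non-trivial element of $G$. In particular, the union of the closed geodesics of $X$ contains a dense open set.
\end{prop}

\begin{proof}
Given an open set $U_0\neq\emptyset$ of $E$, apply the last assertion of Theorem \ref{precise} to $U=U_0\times E$. The group $K$ contains some $(a,b)\ne1$, and $a\neq 1$ since $K$ is diagonal. The set $\Min(a)\times\Min(b)$ contains a non-empty open subset of $U$, and $\Min(a)$ is the union of the axes of $a$.
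\end{proof}

\section{Lattices in products of symmetric spaces and buildings}

The groups considered here contain many abelian subgroups of large rank. They need not be linear or residually finite, and the lattices of Burger and Mozes in products of trees \cite{BM} are even simple. We show that none of their abelian subgroups can cause a defect, even after they are embedded as convex cocompact subgroups of a larger group.

Let $\Delta$ be a locally finite CAT(0) polyhedral complex of dimension $d$, and let $\mathrm{Aut}(\Delta)$ be its group of cellular isometries. A \emph{decaying cycle} is a non-zero locally finite real $d$-cycle whose coefficients tend to zero exponentially fast with the distance from a base point.

\begin{thm}\label{lattices}
Let $G$ act freely and properly by isometries on a proper CAT(0) space. Suppose that a subgroup $A$ acts cocompactly on a closed convex subset $\Sigma\times\Delta$, by elements of $\mathrm{Isom}(\Sigma)\times\mathrm{Aut}(\Delta)$. Here $\Sigma$ is a symmetric space of noncompact type and $\Delta$ carries a decaying cycle; either may be a point. Then $\TC(G)\ge2\dim(\Sigma\times\Delta)$.
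\end{thm}

\begin{proof}
We may assume that $\TC(G)$ is finite. Take $B=A$, so that $Z=\Sigma^2\times\Delta^2$. Fix $o\in\Delta^2$ and put $\ell(\gamma)=d(o,\gamma o)$ for $\gamma\in\Gamma$. This function is symmetric and subadditive. Let $Q$ be the space of functions $q\colon\Gamma\to\R$ such that
\[
\sum_{\gamma\in\Gamma}|q(\gamma)|\,(1+\ell(\gamma))^{-s}<\infty\quad\text{for some }s\ge0 .
\]
The group $\Gamma$ acts on $Q$ by left translation.

We first check that $H^N(\Gamma;Q)\ne0$. This group is the module of coinvariants of $H^N_c(Z;\Z)\otimes Q$, by \cite[VIII.6.8]{Bro}. Let $c$ be a decaying cycle, and let $\zeta\colon H^N_c(Z;\Z)\to\R$ be evaluation on $[\Sigma^2]\times c\times c$. Then $\zeta\ne0$. Every $\omega\in H^N_c(Z;\Z)$ is the product of the orientation class of $\Sigma^2$ with the class of a finitely supported cochain on $\Delta^2$. So $\zeta(\gamma^{-1}\omega)$ decays exponentially in $\ell(\gamma)$. Therefore
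\[
\omega\otimes q\longmapsto\sum_{\gamma\in\Gamma}\zeta(\gamma^{-1}\omega)\,q(\gamma)
\]
is a well-defined, non-zero, $\Gamma$-invariant functional, as required.

Let $K\cong\Z^t$ be given by Theorem \ref{precise}. For $k\in K$, the set $\Min(k)$ is the product of the minimal sets in $\Sigma^2$ and in $\Delta^2$. By (2) the first of these has full dimension, so it has non-empty interior. The squared displacement of $k$ on $\Sigma^2$ is real analytic, hence constant. As $\Sigma^2$ has no Euclidean factor, $k$ acts trivially on it. Thus $K$ acts properly on $\Delta^2$. By the Flat Torus Theorem, $\ell(k)$ is comparable to the $\ell^1$-norm $\|k\|$ on $\Z^t$.

It remains to show that $H^i(K;Q)=0$ for $i>0$, for then (1) gives $\TC(G)\ge N$. In each coset $\alpha\in K\backslash\Gamma$ choose an element $\gamma_\alpha$ minimizing $\ell$, and put $\ell_\alpha=\ell(\gamma_\alpha)$. Then
\[
\ell_\alpha\le\ell(k\gamma_\alpha)\le\ell(k)+\ell_\alpha
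\qquad\text{and}\qquad
\ell(k)\le2\,\ell(k\gamma_\alpha).
\]
So $1+\ell(k\gamma_\alpha)$ is uniformly comparable to $1+\|k\|+\ell_\alpha$. It follows that $Q\cong Q_t$ as a $K$-module, where $Q_j$ is the space of functions on $\Z^j\times(K\backslash\Gamma)$ satisfying
\[
\sum_{k,\alpha}|q(k,\alpha)|\,(1+\|k\|+\ell_\alpha)^{-s}<\infty\quad\text{for some }s\ge0 .
\]

Let $\tau$ be the shift in the last coordinate of $\Z^j$. For $\rho\ge1$, $s\geq 0$ and $p\in\Z$ we have
\[
\sum_{|p'|\ge|p|}(\rho+|p'|)^{-s-2}\le4\,(\rho+|p|)^{-s}.
\]
This shows that summing a function in $Q_j$ along the last coordinate, starting from $0$, gives a function in $Q_j$. Hence $\tau-1$ is onto. The same estimate identifies its kernel with $Q_{j-1}$. The Lyndon--Hochschild--Serre spectral sequence now gives $H^i(\Z^j;Q_j)\cong H^i(\Z^{j-1};Q_{j-1})$. By induction these groups vanish for $i>0$.
\end{proof}

We apply this to buildings, for which we refer to \cite[Chapter 18]{Dav}. A building of type $(W,I)$ is \emph{thick and regular} if, for each $u\in I$, all $u$-panels have $q_u+1$ chambers, where $2\le q_u<\infty$. Its Davis realization $\Delta$ is a locally finite CAT(0) complex of dimension $d=\dim(L)+1$, where $L$ is the nerve of $(W,I)$. The cycle below is the classical Steinberg cycle; compare \cite{DDJO}.

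\begin{lem}\label{steinberg}
If the building is thick and regular and $\widetilde H_{d-1}(L;\R)\ne0$, then $\Delta$ carries a decaying cycle.
\end{lem}

\begin{proof}
The realization of a chamber is the cone on the barycentric subdivision of $L$. Coning off a non-zero reduced $(d-1)$-cycle gives a $d$-chain $\kappa\neq 0$ in this cone, with boundary in $L$. Let $\kappa_x$ be its copy in the chamber $x$. Each $(d-1)$-simplex of the subdivided nerve lies in exactly one mirror, so in $\Delta$ it is shared by exactly the chambers of one panel. Hence $\sum_xc(x)\kappa_x$ is a cycle provided that $c$ sums to zero over every panel.

Fix a chamber $x_0$. If the Weyl distance from $x_0$ to $x$ has reduced expression $w=u_1\cdots u_l$, put $c(x)=(-1)^l(q_{u_1}\cdots q_{u_l})^{-1}$. This is well defined, because $q_{u_1}\cdots q_{u_l}$ is the number of chambers at Weyl distance $w$ from $x_0$. Each $u$-panel has one chamber nearest to $x_0$, and $c$ takes $-1/q_u$ times its value there on each of the other $q_u$ chambers. So we obtain a cycle. It is decaying since $|c(x)|\le2^{-l}$.
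\end{proof}

For a Euclidean building, $L$ is a sphere and the Davis realization is a subdivision of the usual one. Taking $A=G$ in Theorem \ref{lattices} therefore proves Theorem \ref{maximal}(3). The same conclusion holds for thick regular hyperbolic buildings with compact chambers, and for products of the buildings just named.

\section{Proof of Theorem \ref{main}}

We keep the notation and hypotheses of Theorem \ref{precise}, and put $m=\TC(G)$. A bar denotes a quotient by $\Gamma$. The module $Q$ defines a local system on the compact space $\ol Z$, and hence on every space mapping to it. We have $H^N(\ol Z;Q)=H^N(\Gamma;Q)\ne0$. Fix a compact set $D\subseteq Z$ with $\Gamma D=Z$.

Let $J$ be the join of $m+1$ copies of the discrete set $G$. Its vertices are the pairs $v=(j,g)$ with $0\le j\le m$, and we write $g_v=g$. The group $\Gamma$ acts by $(a,b)(j,g)=(j,agb^{-1})$. The stabilizer $K_\sigma$ of a simplex $\sigma$ fixes it pointwise, and is diagonal. We write $\sigma^\circ$ for the open simplex. The following lemma is contained in \cite{FGLO}; we include its short proof.

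\begin{lem}\label{join}
There is a $\Gamma$-map $f\colon Z\to Y$, where $Y\subseteq J$ is an invariant subcomplex with finitely many orbits of simplices.
\end{lem}

\begin{proof}
Let $X=E/G$. Choose a cover $U_0,\dots,U_m$ of $X\times X$ with local sections of the end-point map, and a partition of unity $(t_j)$ with closed supports in the $U_j$. Suppose that $z=(x,y)\in Z$ lies over $U_j$. Lift the corresponding path to a path in $E$ starting at $x$. It ends at $\lambda_j(z)y$ for a unique $\lambda_j(z)\in G$. The function $\lambda_j$ is locally constant, and $\lambda_j(ax,by)=a\lambda_j(x,y)b^{-1}$. So
\[
f(z)=\sum_jt_j(z)\,(j,\lambda_j(z))
\]
is equivariant. The set $f(D)$ lies in a finite subcomplex, and we let $Y$ be the union of its translates.
\end{proof}

From now on all simplices belong to $Y$. For a vertex $v$, define a convex function on $Z$ by $\delta_v(x,y)=d(x,g_vy)$. It satisfies $\delta_{\gamma v}(\gamma z)=\delta_v(z)$. For $R\ge0$ put
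\[
V_\sigma(R)=\{z\in Z\mid\delta_v(z)\le R\text{ for all vertices }v\text{ of }\sigma\}.
\]
This set is closed, convex and $K_\sigma$-invariant.

\begin{lem}\label{cocompact}
For each $R$, the family $\{V_\sigma(R)\}$ is locally finite, and $K_\sigma$ acts cocompactly on $V_\sigma(R)$.
\end{lem}

\begin{proof}
Since $G$ acts properly, only finitely many $\delta_v$ take a value at most $R$ on a given compact set. This proves the first claim. Let $\gamma_1\sigma,\dots,\gamma_l\sigma$ be those translates of $\sigma$ whose sets $V(R)$ meet $D$. If $z\in V_\sigma(R)$ and $\gamma z\in D$, then $\gamma\sigma=\gamma_j\sigma$ for some $j$. So $\gamma_j^{-1}\gamma\in K_\sigma$ moves $z$ into the compact set $\gamma_j^{-1}D$.
\end{proof}

For a point $w\in Y$ with barycentric coordinates $w_v$, put
\[
\varphi_w=\sum_vw_v\,\delta_v^2,
\]
and let $F(w)\subseteq Z$ be the set of minima of this convex function.

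\begin{lem}\label{minima}
For $w\in\sigma^\circ$, the set $F(w)$ is non-empty, closed, convex and $K_\sigma$-invariant. There is an $R$, independent of $\sigma$ and $w$, such that $F(w)\subseteq V_\sigma(R)$.
\end{lem}

\begin{proof}
Each sublevel set of $\varphi_w$ is closed and $K_\sigma$-invariant, and lies in some $V_\sigma(R')$. By Lemma \ref{cocompact} the minimum is attained. This gives the first claim.

For the second, we may fix $\sigma$ and an ordering $v_0,\dots,v_l$ of its vertices, since there are finitely many choices up to translation. Consider only those $w\in\sigma^\circ$ with $w_{v_0}\ge\dots\ge w_{v_l}$, and let $z\in F(w)$. We bound $\delta_{v_j}(z)$ by induction on $j$, independently of $w$ and $z$.

Let $\tau$ be the face spanned by $v_0,\dots,v_{j-1}$. By induction and Lemma \ref{cocompact}, some $k\in K_\tau$ moves $z$ into a compact set which does not depend on $w$ or $z$. (When $j=0$, use $\Gamma$ and $D$ instead.) Let $c$ bound $\delta_{v_0},\dots,\delta_{v_l}$ on this compact set. For $p<j$ we have $\delta_{v_p}(kz)=\delta_{v_p}(z)$. These terms cancel in the inequality $\varphi_w(z)\le\varphi_w(kz)$, leaving
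\[
w_{v_j}\,\delta_{v_j}(z)^2\le\sum_{p\ge j}w_{v_p}\,\delta_{v_p}(kz)^2\le(l+1)\,w_{v_j}\,c^2 .
\]
As $w_{v_j}>0$, this bounds $\delta_{v_j}(z)$.
\end{proof}

Fix $R$ as in Lemma \ref{minima}. By cocompactness we may enlarge it so that $z\in V_\sigma(R)$ whenever $f(z)\in\sigma^\circ$. Write $V_\sigma=V_\sigma(R)$, and define subspaces of $Y\times Z$ by
\[
\cP=\bigcup_\sigma\sigma\times V_\sigma,\qquad\cM=\{(w,z)\mid z\in F(w)\}\subseteq\cP .
\]
By Lemma \ref{cocompact}, the projection $\pi\colon\cP\to Z$ is proper. So $\cP$ is locally compact and $\ol\cP$ is compact. The subspace $\cM$ is closed, being defined by the inequalities $\varphi_w(z)\le\varphi_w(z')$ for $z'\in Z$. The map $z\mapsto(f(z),z)$ is an equivariant section of $\pi$. Therefore
\begin{equation}\label{injective}
\pi^*\colon H^N(\ol Z;Q)\to H^N(\ol\cP;Q)\quad\text{is injective.}
\end{equation}
For an invariant subcomplex $Y'\subseteq Y$, let $\cP'$ and $\cM'$ be the parts of $\cP$ and $\cM$ lying over $Y'$.

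\begin{lem}\label{strata}
The restriction $H^*(\ol{\cP'};Q)\to H^*(\ol{\cM'};Q)$ is an isomorphism. If $H^N_c(\ol\cP\smallsetminus\ol{\cP'};Q)\ne0$, then $H^{N-\dim\sigma}(K_\sigma;Q)\ne0$ for some simplex $\sigma$ not in $Y'$.
\end{lem}

\begin{proof}
Filter $\ol\cP$ by the skeleta of $Y$. The strata are the finitely many spaces $\sigma^\circ\times(V_\sigma/K_\sigma)$, one for each orbit of simplices. As $V_\sigma/K_\sigma$ is a compact $K(K_\sigma,1)$, we have
\[
H^j_c\big(\sigma^\circ\times(V_\sigma/K_\sigma);Q\big)\cong H^{j-\dim\sigma}(K_\sigma;Q).
\]
This proves the second claim.

For $w\in\sigma^\circ$, nearest point projection gives an equivariant deformation retraction of $V_\sigma$ onto $F(w)$. Hence $(V_\sigma\smallsetminus F(w))/K_\sigma$ has vanishing $H^*_c$. These spaces are the fibres over $\sigma^\circ$ of the complement of $\ol\cM$ in the stratum. So $H^*_c$ vanishes on that complement, and therefore on $\ol{\cP'}\smallsetminus\ol{\cM'}$. This proves the first claim.
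\end{proof}

We now locate the classes in $H^N(\ol Z;Q)$. Let $p\colon Z\to\ol Z$ be the covering map. Summation over the sheets is an epimorphism of sheaves $p_!p^*Q\to Q$. Since $\dim(\ol Z)=N$, it induces an epimorphism
\[
\theta\colon H^N_c(Z;Q)\to H^N(\ol Z;Q).
\]
The coefficients on the left are constant, and $\theta\ne0$.

Call an open set $V\subseteq Z$ \emph{null} if $\theta$ vanishes on the image of $H^N_c(V;Q)$. As $H^{N+1}_c$ vanishes on open subsets of $Z$, the Mayer--Vietoris sequence shows that a union of two null sets is null. By compactness of supports, any union of null sets is null. The complement $S$ of the largest null set is therefore closed, non-empty and $\Gamma$-invariant. Part (2) of the next lemma is a cohomological form of \cite[Lemma 3.1]{BKS}.

\begin{lem}\label{support}
\begin{enumerate}
\item Every non-empty relatively open subset of $S$ has dimension $N$.
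\item Let $z\in S$, let $z_0\in Z$ be different from $z$, and let $\varepsilon>0$. Then there is a $z'\in S$ with $d(z,z')=\varepsilon$ and $z\in[z_0,z']$.
\end{enumerate}
\end{lem}

\begin{proof}
If an open set $V$ meets $S$, then $V$ is not null, while $V\smallsetminus S$ is null. So $H^N_c(V\cap S;Q)\ne0$, which gives (1).

For (2), let $h_t\colon Z\to Z$ move each point a distance $t$ along the geodesic to $z_0$, stopping if it arrives there. For $0\le t\le\varepsilon$ this is a proper homotopy. Suppose that $z$ does not lie in the closed set $h_\varepsilon(S)$, and let $V$ be the complement of this set. The inclusion $S\to Z$ is properly homotopic to a map which misses $V$. So every class coming from $H^N_c(V;Q)$ restricts to zero on $S$. Such a class comes from the null set $Z\smallsetminus S$, and is killed by $\theta$. Thus $V$ is null, which is impossible as it contains $z$. Hence $z=h_\varepsilon(z')$ for some $z'\in S$, and this point has the required properties.
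\end{proof}

Let $T_\sigma\subseteq V_\sigma$ be the closure of $\bigcup_{w\in\sigma^\circ}F(w)$. The next lemma is the source of the abelian subgroups.

\begin{lem}\label{key}
Suppose that $T_\sigma$ contains a non-empty relatively open subset $O'$ of $S$. Then $O'\subseteq\Min(K_\sigma)$, and $K_\sigma$ is free abelian of finite rank.

If moreover $A=B=G$ and $E_A=E_B=E$, then $O'\subseteq C\times E$ for every non-empty closed convex set $C\subseteq E$ preserved by the centralizer of $(K_\sigma)_1$.
\end{lem}

\begin{proof}
We make two observations. The first is that
\begin{equation}\label{equal}
d(x,x')=d(y,y')\qquad\text{for all }(x,y),\,(x',y')\in F(w).
\end{equation}
Indeed, let $z''$ be the midpoint of these two points. Apply Lemma \ref{quad} to $[x,x']$ and $[g_vy,g_vy']$, multiply by $w_v$, and sum over $v$. This gives
\[
\varphi_w(z'')\le\min\varphi_w-\tfrac14\big(d(x,x')-d(y,y')\big)^2,
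\]
and \eqref{equal} follows.

The second observation concerns convex functions $h$ on $E_A$ and $h'$ on $E_B$ such that $h(x)=h'(y)$ for all $(x,y)\in O'$. We claim that for each such point, $x$ minimizes $h$ and $y$ minimizes $h'$. Suppose instead that $h(x_0)<h(x)$. By Lemma \ref{support}(2), the geodesic from $(x_0,y)$ to $(x,y)$ extends beyond $(x,y)$ to a point of $O'$. Geodesics in a product have constant speed in each factor, so this point has the form $(x',y)$. Convexity gives $h(x')>h(x)$, whereas $h(x')=h'(y)=h(x)$. This contradiction proves the claim for $h$, and the argument for $h'$ is the same.

Now let $k=(a,b)\in K_\sigma$. Since $k$ preserves $F(w)$ for each $w\in\sigma^\circ$, equation \eqref{equal} gives $d(x,ax)=d(y,by)$ on these sets. By continuity the same holds on $T_\sigma$. The second observation shows that $O'\subseteq\Min(k)$.

So $\Min(K_\sigma)$ contains $O'$ and is non-empty. The group $K_\sigma$ acts freely on it by Clifford translations, and is therefore abelian. It is finitely generated by Lemma \ref{cocompact}. It is torsion-free, since it acts freely on a complete CAT(0) space.

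Finally, let $C$ be as in the last assertion. For vertices $v,v'$ of $\sigma$, the element $g_vg_{v'}^{-1}$ centralizes $(K_\sigma)_1$. Hence $C'=g_v^{-1}C$ does not depend on $v$. Let $P$ and $P'$ be the projections onto $C$ and $C'$. Then
\[
d(Px,g_vP'y)=d(Px,Pg_vy)\le d(x,g_vy)
\]
for each vertex $v$ of $\sigma$. So for $w\in\sigma^\circ$, the map $P\times P'$ preserves $F(w)$. By \eqref{equal} we have $d(x,C)=d(y,C')$ on $T_\sigma$. The second observation shows that $x\in C$ for all $(x,y)\in O'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Let $O$ be a non-empty, invariant, relatively open subset of $S$; for (1)--(3) we may take $O=S$. Let $\cK$ be the collection of free abelian subgroups $K\le\Gamma$ of finite rank for which some non-empty relatively open set $O'\subseteq O$ lies in $\Min(K)$. In the situation of (3), we also require that $O'\subseteq C\times E$ for each set $C$ described there. The collection $\cK$ is closed under conjugation in $\Gamma$. It is also closed under passing to subgroups, since a smaller group has a larger minimal set and a larger centralizer.

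A face of $\sigma$ has stabilizer containing $K_\sigma$. So the simplices $\sigma$ with $K_\sigma\notin\cK$ form an invariant subcomplex $Y'\subseteq Y$. For each of them, Lemma \ref{key} shows that $T_\sigma\cap O$ is nowhere dense in $O$. The sets $T_\sigma$ are closed and form a locally finite family. Hence
\[
T=\bigcup_{\sigma\subseteq Y'}T_\sigma
\]
is closed and invariant, and does not contain $O$.

The open set $Z\smallsetminus T$ meets $S$, so it is not null. By naturality of the summation map, there is a non-zero class $u\in H^N(\ol Z;Q)$ which comes from $H^N_c(\ol Z\smallsetminus\ol T;Q)$. Thus $u$ vanishes on $\ol T$.

Since $\pi(\cM')\subseteq T$, the class $\pi^*u$ vanishes on $\ol{\cM'}$. By Lemma \ref{strata} it vanishes on $\ol{\cP'}$. It is non-zero by \eqref{injective}, so $H^N_c(\ol\cP\smallsetminus\ol{\cP'};Q)\ne0$. Lemma \ref{strata} now provides a simplex $\sigma$ such that
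\[
K=K_\sigma\in\cK\qquad\text{and}\qquad H^{N-\dim\sigma}(K;Q)\ne0 .
\]
The group $K$ is diagonal, and $\dim\sigma\le m$. This proves (1). Properties (2) and (3) follow from the definition of $\cK$ and Lemma \ref{support}(1).

If $Z$ is a manifold and $Q$ is its orientation module, then every small open ball carries a generator of $H^N(\ol Z;Q)$. So $S=Z$, and we may take $O=\Gamma U$. A conjugate of $K$ in $\Gamma$ then has the additional property claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\TC(G)$ is finite. Since $\cd(\Gamma)=N$, there is a module $Q$ with $H^N(\Gamma;Q)\ne0$. Let $K$ and $i$ be given by Theorem \ref{precise}. The group $K$ is isomorphic to a free abelian subgroup of some $gAg^{-1}\cap B$. Therefore
\[
\cd(A\times B)-\TC(G)\le i\le\operatorname{rank}(K)\le r. \qedhere
\]
\end{proof}

\begin{rem}
The equality of cohomological and covering dimension is needed to define the support $S$ and to prove Lemma \ref{support}. We do not know whether Theorem \ref{sharp}, with $n=\cd(G)$, holds for every torsion-free CAT(0) group. Nor do our results give a formula for $\TC$ in all cases. For a flat $n$-manifold Theorem \ref{main} gives only $\TC\ge n$, which is exact for the torus, whereas the Klein bottle has topological complexity $4$ \cite{CV}.
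\end{rem}

\end{document}
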